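\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ba}{\mathbf{a}}

\title{A Short Proof of the Near-Linear Approximation Scheme\\
for Multicuts of Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Colin de Verdi\`ere, and de Mesmay showed that, in an
edge-weighted graph of size~$n$ and genus~$g$ with $t$~terminals, a minimum
multicut can be approximated within a factor $1+\eps$ in time
$(g+t)^{O((g+t)^3)}\cdot(1/\eps)^{O(g+t)}\cdot n\log n$. We give a short,
self-contained proof, which also lowers the running time to
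$2^{O((g+t)^2)}\cdot(1/\eps)^{g+t-1}\cdot n\log n$.

The connected components of an optimal solution in the dual graph can be
approximated independently of one another. Each of them lies in one slab of a
layering by distance, and inside a slab a few portals can be placed on
shortest paths. A component is then replaced by a single Steiner tree in a
finite cover of its slab.
\end{abstract}

\section{Introduction}

Separating prescribed vertices of a graph at least cost is a basic task in
combinatorial optimization. In \textsc{Multicut}, the input consists of an
undirected graph $G=(V,E)$ with positive edge weights~$w$, a set
$T\subseteq V$ of $t$ \emphdef{terminals}, and a set~$R$ of pairs of distinct
terminals. A \emphdef{multicut} is a set of edges that meets every path
joining the two terminals of a pair in~$R$. We write $\OPT$ for the least
weight of a multicut.

For graphs on surfaces, Cohen-Addad, Colin de Verdi\`ere, and de
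Mesmay~\cite{ccm} gave a $(1+\eps)$-approximation algorithm with running time
$(g+t)^{O((g+t)^3)}\cdot(1/\eps)^{O(g+t)}\cdot n\log n$. We reprove their
theorem in the following stronger form.

\begin{theorem}\label{T:main}
Consider an instance of \textsc{Multicut} with $t$ terminals whose graph has
$n$ vertices and edges and is embedded on an orientable or non-orientable
surface of Euler genus~$g$. For every $0<\eps\le1$, a multicut of weight at
most $(1+\eps)\OPT$ can be computed deterministically in time
\[
2^{O((g+t)^2)}\cdot(1/\eps)^{g+t-1}\cdot n\log n .
\]
\end{theorem}

When only the abstract graph is given, the algorithm of~\cite{ccm} first finds
an embedding in $2^{\mathrm{poly}(g)}\cdot n$ time~\cite{kmr}. The same
preprocessing applies here, and the bound above covers everything after it.

\paragraph*{Relation to hardness results}
Both parameters are needed, since \textsc{Multicut} is APX-hard with three
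terminals in general graphs~\cite{djpsy} and with arbitrarily many terminals
in stars~\cite{gvy}. Approximation is needed as well: the exact problem is
W[1]-hard with respect to~$t$ already in the plane~\cite{marx}. Finer lower
bounds for exact algorithms on surfaces are proved in~\cite{ccmm,fhlm}.

\paragraph*{Relation to earlier algorithms}
Colin de Verdi\`ere~\cite{cdv} solves the problem exactly in time
$f(g,t)\cdot n^{O(\sqrt{g^2+gt+t})}$, by enumerating the possible topologies
of a solution in the dual. The scheme of~\cite{ccm}, which is to our knowledge
the only earlier one with near-linear running time, builds on this
enumeration. It cuts a near-optimal solution at a few \emph{portals} and
recomputes the pieces as Steiner trees in the universal cover. Most of the
work goes into locating the portals. They are placed on a \emph{skeleton}, a
graph of length $O((g+t)\OPT)$ that must meet all the relevant cycles of a
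near-optimal solution. Its construction involves exhaustive families of
cycles, a separate treatment of long cycles, annular covers, and
multiple-source shortest paths.

\paragraph*{Overview of the proof}
We dispense with the skeleton and with the enumeration of topologies. It is
easy to find $O(g+t)$ shortest paths of the dual graph, issued from one root,
that meet every cycle of an optimal solution (Section~\ref{S:signatures}).
These paths may be far longer than~$\OPT$, so they cannot serve as a skeleton.
However, a \emph{connected} piece of the solution sees only a short portion of
each, because the distance to the root varies by at most $\OPT$ on it. After
estimating $\OPT$ (Section~\ref{S:estimate}), we therefore divide the dual
graph into overlapping slabs according to this distance, and give each slab
its own few portals (Section~\ref{S:slabs}).

There may be many slabs, and guessing which ones the solution uses would be
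too slow. No guess is necessary. For feasibility, all that matters about a
component is the subspace spanned by the homology classes of its cycles. For
each basis of such a subspace, we solve a Steiner tree problem in every slab
and keep the best answer (Section~\ref{S:steiner}). The slabs have total size
$O(n)$, and the number of answers kept depends only on $g+t$, so we can try
their combinations (Section~\ref{S:alg}).

\paragraph*{Origin of the ideas}
From~\cite{ccm} we take the homological criterion for feasibility
(Lemma~\ref{L:span} is a version of their ``multicut dual property'') and the
plan of joining portals by Steiner trees in a covering space. Signatures and
the $\mathbb Z_2$-homology cover are due to Erickson and
Nayyeri~\cite{en,cefn}, and rest on Eppstein's tree--cotree
decomposition~\cite{eppstein}. Layering goes back to Baker~\cite{baker};
portals are familiar from Arora~\cite{arora} and, on shortest paths in a
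layered graph, from Thorup~\cite{thorup}. Our estimate of $\OPT$ adapts the
way Erickson and Har-Peled~\cite{eh} approximate a shortest non-trivial cycle
by contracting a shortest path. The contribution here is the
component-by-component combination of these tools. The proof uses only
elementary facts on embedded graphs and the algorithms of Dijkstra and of
Dreyfus and Wagner.

\section{Preliminaries}

\subsection{Graphs, surfaces, and duality}

See~\cite{mt} for background on embedded graphs. The connected components
of~$G$ can be treated separately, so we assume that $G$ is connected and that
$R\ne\emptyset$. Replacing the faces by disks does not increase the Euler
genus, so we also assume that every face is an open disk. Additions and
comparisons of weights take unit time. Throughout,
\[
\beta:=g+t-1\ge1,\qquad \Gamma:=\mathbb Z_2^{\beta}.
\]

Let $H$ be the \emphdef{dual graph} of~$G$. It is connected, has size $O(n)$,
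and may have loops and parallel edges. Its faces are open disks, one around
each vertex of~$G$. We identify every edge with its dual, so that $G$ and~$H$
have the same weighted edge set~$E$. Euler's formula reads
$|V|-|E|+|V(H)|=2-g$.

Edge sets are added modulo~$2$. A set of edges is \emphdef{even} if it has
even degree at every vertex of~$H$, and a \emphdef{cycle} always means a
simple cycle of~$H$ (possibly a loop or two parallel edges). The even subsets
of a set $C\subseteq E$ form a vector space, which has a basis of cycles. Its
dimension is the \emphdef{cycle rank} of~$C$.

For $U\subseteq V$, let $\partial U$ be the set of edges of~$G$ with exactly
one endpoint in~$U$. Then $\partial U+\partial U'=\partial(U\triangle U')$.
Every set $\partial U$ is even, because $\partial\{v\}$ is the sum of the
edges of the closed walk bounding the face of~$H$ around~$v$.

\subsection{Steiner trees}

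\begin{theorem}[Dreyfus and Wagner~\cite{dw}; Erickson, Monma, and
Veinott~\cite{emv}]\label{T:steiner}
Given $k$ vertices in a positively weighted graph with $m$ vertices and edges,
one can find a lightest tree containing them, or report that there is none,
in $2^{O(k)}m\log m$ time.
\end{theorem}

No embedding is needed for this. Indeed, if $c(Q,v)$ is the least weight of a
tree containing $Q\cup\{v\}$, the Dreyfus--Wagner recurrence for $|Q|\ge2$ is
\[
c(Q,v)=\min_u\Bigl(\operatorname{dist}(v,u)+
\min_{\emptyset\ne Q'\subsetneq Q}\bigl(c(Q',u)+c(Q\setminus Q',u)\bigr)\Bigr),
\]
and for each~$Q$ the outer minimum is obtained for all~$v$ by one run of
Dijkstra's algorithm.

\section{Signatures and multicuts}\label{S:signatures}

Fix a vertex $\rho$ of~$H$, and let $d(v)$ be the distance from $\rho$ to~$v$
in~$H$. Given a map $h\colon E\to\Gamma$, the \emphdef{signature} $h(Z)$ of an
edge set or a walk~$Z$ is the sum of the values of~$h$ on its edges. The
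following proposition contains all the topology that we need.

\begin{proposition}\label{P:signatures}
In $O(\beta n+n\log n)$ time, we can compute a map $h\colon E\to\Gamma$ and a
set~$\Pi$ of at most $4\beta$ shortest paths of~$H$, all starting at~$\rho$,
such that:
\begin{enumerate}
\item[(i)] an even set $Z$ has signature zero if and only if $Z=\partial U$
for some $U\subseteq V\setminus T$;
\item[(ii)] every cycle with nonzero signature has a vertex on a path
of~$\Pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be a shortest-path tree of~$H$ rooted at~$\rho$. It contains no
nonempty even set, hence no nonempty set $\partial U$, so the subgraph
$(V,E\setminus A)$ of~$G$ is connected. In this subgraph, choose a spanning
forest~$B$ made of $t$ trees, each rooted at a different terminal. Let
$X:=E\setminus(A\cup B)$. By Euler's formula,
\[
|X|=|E|-(|V(H)|-1)-(|V|-t)=\beta .
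\]
Let $h$ vanish on~$A$ and map $X$ bijectively to the standard basis
of~$\Gamma$. Then process the non-terminal vertices $v$ of~$G$ from the leaves
of~$B$ upwards, giving the edge from~$v$ to its parent the value for which
$h(\partial\{v\})=0$.

Mark the endpoints in~$H$ of the edges of~$X$ and, for each terminal~$s$, one
vertex on the boundary of the face of~$H$ around~$s$. Let $\Pi$ consist of the
paths in~$A$ from $\rho$ to the marked vertices. There are at most
$2\beta+t\le4\beta$ of them, and the time bound is clear.

(i) If $U\cap T=\emptyset$, then $h(\partial U)=0$ by linearity. Conversely,
let $Z$ be even with $h(Z)=0$. Let $U$ be the set of vertices whose path
in~$B$ to their root contains an odd number of edges of~$Z$. Then
$U\cap T=\emptyset$, and $Z+\partial U$ is an even set of signature zero that
avoids~$B$. By the definition of~$h$ on $A\cup X$, it also avoids~$X$. It is
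thus contained in the tree~$A$, so it is empty.

(ii) The faces of the subgraph $A\cup X$ of~$H$ are obtained by gluing the
faces of~$H$ across the edges of the forest~$B$, so they are open disks. Let
$K$ be the union of~$X$ and the paths of~$\Pi$. It arises from $A\cup X$ by
repeatedly deleting a vertex of degree one, so its faces are open disks too.

A cycle $Z$ with no vertex on a path of~$\Pi$ lies in a face of~$K$. By the
Jordan--Schoenflies theorem, it bounds a closed disk~$\Delta$ disjoint
from~$K$. An edge of~$G$ crosses this cycle once if it belongs to~$Z$ and
misses it otherwise. Hence $Z=\partial U$, where $U$ is the set of vertices
of~$G$ in~$\Delta$. Each terminal can be joined, through its face of~$H$, to a
marked vertex without meeting~$Z$. Marked vertices lie on~$K$, so no terminal
is in~$\Delta$, and $h(Z)=0$ by~(i).
\end{proof}

\subsection{The span of an edge set}

The \emphdef{span} of $C\subseteq E$ is the subspace
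$\sigma(C):=\{h(Z): Z\subseteq C\text{ even}\}$ of~$\Gamma$.

\begin{lemma}\label{L:span}
If $C$ is a multicut and $\sigma(D)\supseteq\sigma(C)$, then $D$ is a
multicut.
\end{lemma}

\begin{proof}
Let $\{s,s'\}\in R$, and let $W$ be the vertex set of the component of~$s$ in
$(V,E\setminus C)$. Then $\partial W$ is an even subset of~$C$, so some even
$Z\subseteq D$ has the same signature. By Proposition~\ref{P:signatures}(i),
$Z=\partial W+\partial U=\partial(W\triangle U)$ for a set $U$ without
terminals. Since $W\triangle U$ contains $s$ but not~$s'$, every path of~$G$
from $s$ to~$s'$ meets~$Z$.
\end{proof}

Fix a minimum multicut $C_\OPT$, viewed as a subgraph of~$H$.

\begin{lemma}\label{L:opt}
The cycle rank of $C_\OPT$ is at most~$\beta$, and every cycle of $C_\OPT$ has
a vertex on a path of~$\Pi$.
\end{lemma}

\begin{proof}
Suppose that a nonempty even set $Z\subseteq C_\OPT$ has signature zero, and
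pick $e\in Z$. Any even $Z'\subseteq C_\OPT$ containing~$e$ has the same
signature as $Z'+Z$, which avoids~$e$. Deleting~$e$ thus preserves the span,
and gives a lighter multicut by Lemma~\ref{L:span}, a contradiction. So $h$ is
injective on the even subsets of~$C_\OPT$. This bounds the cycle rank, and
Proposition~\ref{P:signatures}(ii) gives the second claim.
\end{proof}

\subsection{The homology cover}

The \emphdef{cover} of a subgraph $J$ of~$H$ is the graph $\widehat J$ with
vertex set $V(J)\times\Gamma$ that has, for each edge $e=uv$ of~$J$ and each
$x\in\Gamma$, an edge of weight $w(e)$ between $(u,x)$ and $(v,x+h(e))$. It is
$2^\beta$ times as large as~$J$. We use two immediate properties.
\begin{itemize}
\item For every $x\in\Gamma$, a walk in~$J$ from $u$ to~$v$ with signature~$a$
\emphdef{lifts} to a walk of the same length from $(u,x)$ to $(v,x+a)$.
\item A walk from $(u,x)$ to $(u,x+a)$ \emphdef{projects} to a closed walk
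in~$J$. The edges used an odd number of times by this closed walk form an even
set with signature~$a$.
\end{itemize}

\section{Estimating the optimum}\label{S:estimate}

The width of the slabs is set by the following rough estimate.

\begin{proposition}\label{P:estimate}
In $2^{O(\beta^2)}n\log n$ time, we can compute a number $L$ with
$\OPT\le L\le2\beta\cdot\OPT$.
\end{proposition}

\begin{lemma}\label{L:half}
For every even set $Z$ and every $\pi\in\Pi$, we have
$w(Z)\le2w(Z\setminus\pi)$.
\end{lemma}

\begin{proof}
Let $y$ be a real number that is not a value of~$d$. An even number of edges
of~$Z$ have one endpoint in $\{d<y\}$ and the other in $\{d>y\}$, and at most
one of them is on~$\pi$. So at least as many of them lie in $Z\setminus\pi$ as
in $Z\cap\pi$. Integrating over~$y$ gives
\[
w(Z\cap\pi)=\sum_{uv\in Z\cap\pi}|d(u)-d(v)|
\le\sum_{uv\in Z\setminus\pi}|d(u)-d(v)|\le w(Z\setminus\pi).\qedhere
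\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:estimate}]
For each $\pi\in\Pi$, temporarily give weight zero to the edges of~$\pi$ and
run Dijkstra's algorithm in $\widehat H$ from $(\rho,0)$. For every vertex
$(\rho,a)$ that is reached, the shortest path found yields an even set
$Z_{\pi,a}$ with signature~$a$. Let $L$ be the least original weight of a
multicut that is a union of at most $\beta$ of these sets. There are
$2^{O(\beta^2)}$ unions to test, so the time bound holds.

It remains to exhibit such a multicut of weight at most $2\beta\cdot\OPT$. Let
$Z$ be a cycle of~$C_\OPT$, and let $a:=h(Z)$. By Lemma~\ref{L:opt}, $Z$ meets
some $\pi\in\Pi$. The closed walk that follows $\pi$ from $\rho$ to~$Z$, goes
around~$Z$, and returns along~$\pi$ has signature~$a$ and modified length at
most $\OPT$. Lifting it shows that $Z_{\pi,a}$ exists and that
$w(Z_{\pi,a}\setminus\pi)\le\OPT$. By Lemma~\ref{L:half},
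$w(Z_{\pi,a})\le2\,\OPT$. Apply this to each of the at most $\beta$ cycles in
a cycle basis of~$C_\OPT$. The union of the resulting sets has weight at most
$2\beta\cdot\OPT$ and its span contains $\sigma(C_\OPT)$, so it is a multicut
by Lemma~\ref{L:span}.
\end{proof}

\section{Building slabs and portals}\label{S:slabs}

Set $\delta:=\eps L/(4\beta^2)$.

\begin{proposition}\label{P:slabs}
In $O(\beta n+n\log n)$ time, we can compute subgraphs $H_0,H_1,\ldots$ of~$H$
of total size $O(n)$, called \emphdef{slabs}, and in each $H_j$ a set $P_j$ of
$O(\beta^3/\eps)$ vertices, called \emphdef{portals}, such that:
\begin{enumerate}
\item[(i)] every connected subgraph of~$H$ of weight at most~$L$ is contained
in a slab;
\item[(ii)] every vertex of~$H_j$ that lies on a path of~$\Pi$ is joined
to~$P_j$ by a path in~$H_j$ of length at most~$\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
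Sort the vertices of~$H$ by~$d$. Let $y_0:=0$, and let $y_{j+1}$ be the least
value of~$d$ exceeding $y_j+L$, as long as there is one. Let $H_j$ be the
subgraph induced by the vertices~$v$ with
\[
y_j\le d(v)\le y_j+2L .
\]
Since $y_{j+2}>y_j+2L$, each vertex and each edge belongs to at most two
slabs. The minimum of~$d$ on a connected subgraph of weight at most~$L$ lies
in some interval $[y_j,y_j+L]$, and the maximum exceeds it by at most~$L$.
This proves~(i).

Along a path $\pi\in\Pi$, the function $d$ measures the length travelled, so
the part of~$\pi$ in~$H_j$, if any, is a subpath of length at most~$2L$. Scan
this subpath, selecting its first vertex and then each vertex that is more
than $\delta$ beyond the last one selected. This selects at most
$1+2L/\delta=O(\beta^2/\eps)$ vertices. Let $P_j$ collect the selected
vertices over all $\pi\in\Pi$. Then (ii) holds, and the scans take
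$O(\beta n)$ time in total.
\end{proof}

\section{Near-optimal components made of Steiner trees}\label{S:steiner}

A \emphdef{type} is a sequence $\ba=(a_1,\ldots,a_r)$ of elements of~$\Gamma$,
of length $1\le r\le\beta$. Choose a slab~$H_j$, portals
$p_1,\ldots,p_r\in P_j$ (not necessarily distinct), and
$x_1,\ldots,x_r\in\Gamma$. Compute a lightest tree of $\widehat H_j$ that
contains the vertices
\begin{equation}\label{E:terminals}
(p_i,x_i)\quad\text{and}\quad(p_i,x_i+a_i),\qquad i=1,\ldots,r .
\end{equation}
If such a tree exists, the set of edges of~$H$ onto which it projects is a
\emphdef{candidate} of type~$\ba$. A candidate weighs no more than its tree.
Its span contains every~$a_i$, because the tree connects $(p_i,x_i)$ to
$(p_i,x_i+a_i)$. For each type that has a candidate, let $C(\ba)$ be a
lightest one, over all slabs and all choices of the $p_i$ and~$x_i$.

\begin{proposition}\label{P:components}
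All the sets $C(\ba)$ can be computed in $2^{O(\beta^2)}\eps^{-\beta}n\log n$
time. For every connected component $F$ of~$C_\OPT$ with cycle rank $r\ge1$,
there is a type $\ba$ of length~$r$ such that $C(\ba)$ exists and
\[
\sigma(C(\ba))\supseteq\sigma(F),\qquad w(C(\ba))\le w(F)+2r\delta .
\]
\end{proposition}

\begin{proof}
In a slab $H_j$ of size~$n_j$, there are at most
$\beta\,(4^\beta|P_j|)^\beta=2^{O(\beta^2)}\eps^{-\beta}$ choices of $r$ and
of the $a_i$, $x_i$, and~$p_i$. By Theorem~\ref{T:steiner}, each is handled in
$2^{O(\beta)}n_j\log n$ time. The time bound follows from $\sum_jn_j=O(n)$.

Since $w(F)\le\OPT\le L$, the component $F$ lies in a slab~$H_j$. By
Lemma~\ref{L:opt}, we have $r\le\beta$, and the edges of~$F$ with no endpoint
on a path of~$\Pi$ form a forest. Extend this forest to a spanning tree~$Y$
of~$F$. The $r$ remaining edges can be written $e_i=u_iv_i$, with $v_i$ on a
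path of~$\Pi$. Root $Y$ arbitrarily, and let $\varphi(v)$ be the signature of
the path in~$Y$ from the root to~$v$. The fundamental cycle of~$e_i$ has
signature
\[
a_i:=\varphi(u_i)+h(e_i)+\varphi(v_i),
\]
so $a_1,\ldots,a_r$ generate $\sigma(F)$. Let $\ba:=(a_1,\ldots,a_r)$. The
span of any candidate of type~$\ba$ contains $\sigma(F)$, and it suffices to
show that one of them weighs at most $w(F)+2r\delta$.

Lift $Y$ to a tree of~$\widehat H_j$ on the vertices $(v,\varphi(v))$. For
each~$i$, add the lift of~$e_i$ that starts at $(u_i,\varphi(u_i))$. The
result is a connected subgraph of weight $w(F)$ that contains both
\[
(v_i,\varphi(v_i))\quad\text{and}\quad(v_i,\varphi(v_i)+a_i)
\]
for every~$i$. By Proposition~\ref{P:slabs}(ii), some path $q_i$ in~$H_j$ of
length at most~$\delta$ leads from $v_i$ to a portal $p_i\in P_j$. Add the two
lifts of~$q_i$ that start at these two vertices. They end at $(p_i,x_i)$ and
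$(p_i,x_i+a_i)$, where $x_i:=\varphi(v_i)+h(q_i)$. We have built a connected
subgraph of~$\widehat H_j$ of weight at most $w(F)+2r\delta$ that contains all
the vertices~\eqref{E:terminals}. The candidate for this choice of $j$, $p_i$,
and~$x_i$ therefore exists and is no heavier.
\end{proof}

\section{The algorithm}\label{S:alg}

It remains to assemble the components.

\bigskip
\noindent\textsc{Main algorithm}
\begin{enumerate}
\item Compute $h$ and $\Pi$ (Proposition~\ref{P:signatures}) and the
estimate~$L$ (Proposition~\ref{P:estimate}).
\item Build the slabs and their portals (Proposition~\ref{P:slabs}).
\item Compute the sets $C(\ba)$ (Proposition~\ref{P:components}).
\item Among the unions $C(\ba_1)\cup\cdots\cup C(\ba_m)$ in which the lengths
of the types sum to at most~$\beta$, return a lightest one that is a multicut.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:main}]
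\textbf{Running time.}
The first three steps take $2^{O(\beta^2)}\eps^{-\beta}n\log n$ time. A union
in the last step is specified by a sequence of at most $\beta$ elements
of~$\Gamma$ and a division of that sequence into blocks. There are thus
$2^{O(\beta^2)}$ unions, and each is formed and tested in $O(\beta n+t^2)$
time. As $\beta=g+t-1$, the total is the announced bound.

\medskip
\textbf{Correctness and approximation guarantee.}
Let $F_1,\ldots,F_m$ be the components of $C_\OPT$ that contain a cycle, and
let $r_1,\ldots,r_m$ be their cycle ranks. The space of even subsets
of~$C_\OPT$ is the direct sum of the corresponding spaces for the~$F_i$. Hence
$\sigma(C_\OPT)=\sigma(F_1)+\cdots+\sigma(F_m)$, and $r_1+\cdots+r_m\le\beta$
by Lemma~\ref{L:opt}.

Let $\ba_i$ be the type that Proposition~\ref{P:components} provides
for~$F_i$. The union $D:=C(\ba_1)\cup\cdots\cup C(\ba_m)$ is examined in the
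last step. Its span contains every $\sigma(F_i)$, hence also
$\sigma(C_\OPT)$, so $D$ is a multicut by Lemma~\ref{L:span}. Finally,
\[
w(D)\le\sum_{i=1}^m\bigl(w(F_i)+2r_i\delta\bigr)
\le\OPT+2\beta\delta=\OPT+\frac{\eps L}{2\beta}\le(1+\eps)\OPT .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{arora} S.~Arora, \emph{Polynomial time approximation schemes for
Euclidean traveling salesman and other geometric problems}, J.~ACM 45 (1998).

\bibitem{baker} B.~S. Baker, \emph{Approximation algorithms for NP-complete
problems on planar graphs}, J.~ACM 41 (1994).

\bibitem{cefn} E.~W. Chambers, J.~Erickson, K.~Fox, and A.~Nayyeri,
\emph{Minimum cuts in surface graphs}, SIAM J. Comput. 52 (2023);
arXiv:1910.04278.

\bibitem{ccmm} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, D.~Marx, and
A.~de Mesmay, \emph{Almost tight lower bounds for hard cutting problems in
embedded graphs}, J.~ACM 68 (2021); arXiv:1903.08603.

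\bibitem{ccm} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, and A.~de Mesmay,
\emph{A near-linear approximation scheme for multicuts of embedded graphs with
a fixed number of terminals}, Proc. SODA 2018; SIAM J. Comput. 50 (2021);
arXiv:1611.02966.

\bibitem{cdv} \'E.~Colin de Verdi\`ere, \emph{Multicuts in planar and
bounded-genus graphs with bounded number of terminals}, Algorithmica 78
(2017); arXiv:1502.00911.

\bibitem{djpsy} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D.
Seymour, and M.~Yannakakis, \emph{The complexity of multiterminal cuts}, SIAM
J. Comput. 23 (1994).

\bibitem{dw} S.~E. Dreyfus and R.~A. Wagner, \emph{The Steiner problem in
graphs}, Networks 1 (1971).

\bibitem{eppstein} D.~Eppstein, \emph{Dynamic generators of topologically
embedded graphs}, Proc. SODA 2003.

\bibitem{eh} J.~Erickson and S.~Har-Peled, \emph{Optimally cutting a surface
into a disk}, Discrete Comput. Geom. 31 (2004).

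\bibitem{en} J.~Erickson and A.~Nayyeri, \emph{Minimum cuts and shortest
non-separating cycles via homology covers}, Proc. SODA 2011.

\bibitem{emv} R.~E. Erickson, C.~L. Monma, and A.~F. Veinott, Jr.,
\emph{Send-and-split method for minimum-concave-cost network flows}, Math.
Oper. Res. 12 (1987).

\bibitem{fhlm} J.~Focke, F.~H\"orsch, S.~Li, and D.~Marx, \emph{Multicut
problems in embedded graphs: the dependency of complexity on the demand
pattern}, Proc. SoCG 2024; arXiv:2312.11086.

\bibitem{gvy} N.~Garg, V.~V. Vazirani, and M.~Yannakakis, \emph{Primal-dual
approximation algorithms for integral flow and multicut in trees},
Algorithmica 18 (1997).

\bibitem{kmr} K.~Kawarabayashi, B.~Mohar, and B.~Reed, \emph{A simpler linear
time algorithm for embedding graphs into an arbitrary surface and the genus of
graphs of bounded tree-width}, Proc. FOCS 2008.

\bibitem{marx} D.~Marx, \emph{A tight lower bound for planar multiway cut with
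fixed number of terminals}, Proc. ICALP 2012.

\bibitem{mt} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns
Hopkins University Press, 2001.

\bibitem{thorup} M.~Thorup, \emph{Compact oracles for reachability and
approximate distances in planar digraphs}, J.~ACM 51 (2004).

\end{thebibliography}
\end{document}
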